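\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Law}{Law}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Strong equilibria for MFG of controls]{Strong Equilibria for Mean Field Games of Controls with Local Coupling and Degenerate Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
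A weak solution of a mean field game with local coupling determines the distribution of the players. We prove that it also determines the motion of each of them. For potential games with congestion, an endogenous price, and a diffusion that may degenerate or vanish, the state equation driven by the equilibrium feedback has a pathwise unique strong solution with the prescribed marginals. This solution is the only equilibrium, even among randomized ones. In first order games the players thus follow a unique flow map, in any dimension and whether or not vacuum forms. We deduce uniqueness of the density without strict monotonicity. We also show that all approximate open-loop Nash equilibria of the $N$-player game with interaction range $N^{-1/d}\ll\varepsilon\ll1$ converge to this equilibrium, trajectory by trajectory. The proofs rest on a new regularity estimate for the feedback, which requires no pointwise bound on the density.
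\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Mean field games (MFG) were proposed by J.-M.~Lasry and P.-L.~Lions \cite{LL07} and by M.~Huang, R.~Malham\'e and P.~Caines \cite{HMC06} to describe Nash equilibria among many small, interchangeable players. In a mean field game of controls, the cost of a player depends on what the others do as well as on where they are \cite{GV16,CL18,BHP21}. The standard example is a market whose price responds to aggregate demand.

When the players also pay for the density of the crowd at their own position, the coupling is called local. If the diffusion is degenerate, the existence of smooth solutions is then largely open \cite{Gof26}, and the general theory is one of weak solutions. It was built by P.~Cardaliaguet \cite{Car15}, by Cardaliaguet and P.~J.~Graber \cite{CG15}, and by these authors with A.~Porretta and D.~Tonon \cite{CGPT15}; see \cite{GU26} for recent developments. Graber, A.~Mullenix and L.~Pfeiffer \cite{GMP21} extended it to the system
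\begin{equation}\label{eq:MFGC}
\left\{
\begin{array}{cl}
(i)& -\partial_t u-A_{ij}\partial_{ij}u+H\big(x,Du+\phi(x)^\intercal P(t)\big)=f(x,m),\\[0.3em]
(ii)& \partial_t m-\partial_{ij}(A_{ij}m)+\dv(mv)=0,\\[0.3em]
(iii)& P(t)=\Psi\big(\int_{\T}\phi(x)v(x,t)m(x,t)\dd x\big),\\[0.3em]
(iv)& v=-D_\xi H\big(x,Du+\phi(x)^\intercal P(t)\big),\\[0.3em]
(v)& m(\cdot,0)=m_0,\qquad u(\cdot,T)=u_T,
\end{array}\right.
\end{equation}
posed in $Q=\T\times[0,T]$. The matrix $A=\Sigma\Sigma^\intercal$ is only nonnegative. For $\Psi=0$ this is the system of \cite{CGPT15}, and for $\Psi=0$, $A=0$ it is the first order system of Lasry and Lions.

The system is meant to describe the following game. A player chooses the drift in
\begin{equation}\label{eq:state}
\mathrm{d}X_t=\alpha_t\dd t+\sqrt2\,\Sigma(X_t)\dd W_t
\end{equation}
so as to minimize the expectation of
\begin{equation}\label{eq:cost}
\cC(\alpha;\gamma,P)=\int_0^T\Big(L(X_t,\alpha_t)+P(t)\cdot\phi(X_t)\alpha_t+\gamma(X_t,t)\Big)\dd t+u_T(X_T),
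\end{equation}
where $L(x,a)=H^*(x,-a)$ and $\gamma=f(\cdot,m)$. At equilibrium every player should follow
\begin{equation}\label{eq:SDE}
\mathrm{d}X_t=v(X_t,t)\dd t+\sqrt2\,\Sigma(X_t)\dd W_t .
\end{equation}
For a weak solution it is not clear that \eqref{eq:SDE} tells a player what to do. The field $v$ is defined almost everywhere and has no known continuity. The Sobolev estimates of \cite{GM18,GMP21} require $A$ to be constant, and they are weighted by $m$, which may vanish. They give no bound on $\dv v$ of the kind used in the theory of R.~DiPerna, P.-L.~Lions and L.~Ambrosio \cite{DL89,Amb04}.

For this reason, earlier Lagrangian descriptions of first order games use the superposition principle \cite{Car15,CMS16,OPS19}. It provides some probability measure on paths with marginals $m$. It does not say whether this measure is unique, or whether players with the same initial state and the same noise must randomize between several paths. For $A=I$ the Fokker--Planck equation is well posed \cite{Por15}, but this does not yield a strong solution of \eqref{eq:SDE}. A genuine flow has been available when the solution is shown to be regular, for instance in first order games whose coupling excludes vacuum \cite{Mun22} and in one space dimension \cite{CMP24,Mun26}.

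The link with games of finitely many players raises the same difficulty. Limits of open-loop equilibria are well understood for nonlocal couplings \cite{Lac16,FS21}, also with interaction through the controls \cite{Dje23,LT22,JM25}. For local couplings, Cardaliaguet \cite{Car17} proved the convergence of the uniformly parabolic Nash system when the range of interaction shrinks slowly, and M.~F.~Djete \cite{Dje26} identified the limits of stochastic games with moderate interactions as relaxed equilibria. We know of no result on the trajectories of the players when the coupling is local and the noise degenerates.

We answer these questions under smoothness and convexity assumptions on the data alone.
\begin{enumerate}
\item Equation \eqref{eq:SDE} has a strong solution with marginals $m$, and this solution is pathwise unique (Theorem \ref{thm:flow}). As a consequence, $m$ is unique even when $f$ is merely nondecreasing.
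\item This solution is an equilibrium, and there is no other, randomized or not (Theorem \ref{thm:equilibrium}). For $A=0$ the path of a player is a function of the initial position, as in Y.~Brenier's theorem on optimal transport \cite{Bre91}.
\item Consider $N$ players who interact at range $\varepsilon_N\to0$, with $N\varepsilon_N^d\to\infty$, through a price that grows no faster than the marginal cost of control. Along any sequence of approximate open-loop Nash equilibria, their paths, controls and realized costs approach those of independent solutions of \eqref{eq:SDE} (Theorem \ref{thm:N}).
\end{enumerate}

The main idea is to blur the position of every player by an independent error of size $\eta$. By convexity, this raises the potential of the game by at most $C\eta^2$. Averaging the velocities of the players who now share a position then saves a multiple of the conditional variance of the velocity. At a minimizer this variance must therefore be $O(\eta^2)$. Such a bound at every dyadic scale is enough for pathwise uniqueness. Since it is an expectation along the trajectories, neither vacuum nor large densities interfere. If $\Sigma$ depends on $x$, blurring does not commute with the diffusion. We control the error by the Fisher information of $m$ in the directions of $\Sigma$, and we control that information by the variance bound itself.

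Deriving regularity from minimality goes back to Brenier's work on incompressible flows \cite{Bre99}; see \cite{San18,GM18} for MFG. The logarithmic functional with which we compare two trajectories is due to G.~Crippa and C.~De Lellis \cite{CDL08}, and was used for stochastic equations in \cite{CJ18}. The idea of replacing a maximal function by a sum over scales, at the price of a sublinear power of a logarithm, appears in the work of D.~Bresch and P.-E.~Jabin \cite{BJ18}.

Section \ref{sec:var} recalls the variational problem behind \eqref{eq:MFGC}. The regularity estimate is proved in Section \ref{sec:reg}. We apply it to the mean field game in Section \ref{sec:strong} and to the $N$-player game in Section \ref{sec:N}.

\subsection{Notation}

Functions on $\T=\R^d/\mathbb{Z}^d$ are identified with periodic functions, and $|x-y|$ is the distance on $\T$ when $x,y\in\T$. Repeated indices are summed. The divergence of a matrix is taken row by row. The conjugate of an exponent $r>1$ is $r'$. The letter $C$ stands for a positive constant that depends only on the data, unless stated otherwise, and may change from line to line.

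\subsection{Assumptions}\label{sec:asms}

We fix $q,r,s>1$ and set
\[
p=q',\qquad \theta=\min\{2,r'\}>1 .
\]
The following hypotheses are in force throughout.

\begin{itemize}
\item[(H1)] (Congestion) The function $f\colon\T\times[0,\infty)\to\R$ is continuous and nondecreasing in $m$, with $f(x,0)=0$ and $C^{-1}m^{q-1}-C\le f(x,m)\le Cm^{q-1}+C$. Its primitive $F(x,m)=\int_0^mf(x,\sigma)\dd\sigma$ satisfies
\begin{equation}\label{eq:Fsc}
F(x+h,m)+F(x-h,m)-2F(x,m)\le C|h|^2(1+m^q).
\end{equation}

\item[(H2)] (Price) We have $\phi\in C^2(\T;\R^{k\times d})$ and $\Psi=D\Phi$, where $\Phi\in C^1(\R^k)$ is convex and $\Phi(z)\le C(1+|z|^s)$. If $s>r'$, then $\phi$ is constant and $\Phi(z)\ge C^{-1}|z|^s-C$.

\item[(H3)] (Lagrangian) The function $L$ is continuous, differentiable in $a$, and satisfies $C^{-1}|a|^{r'}-C\le L(x,a)\le C|a|^{r'}+C$, together with
\begin{gather}
L(x,a')-L(x,a)-D_aL(x,a)\cdot(a'-a)\ge C^{-1}(1+|a|+|a'|)^{\theta-2}|a'-a|^2,\label{eq:Lconv}\\
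L(x+h,a)+L(x-h,a)-2L(x,a)\le C|h|^2(1+|a|^{r'}).\label{eq:Lsc}
\end{gather}

\item[(H4)] (Diffusion) Either $\Sigma\in\R^{d\times d'}$ is constant, or $\Sigma\in C^3(\T;\R^{d\times d'})$, $r'\le2$, and $L$ is of class $C^2$ with
\begin{equation}\label{eq:LC2}
|D^2_{aa}L|\le C,\qquad |D^2_{xa}L|^2+|D^2_{xx}L|\le C(1+|a|^{r'}).
\end{equation}

\item[(H5)] (Initial and terminal data) We have $u_T\in C^2(\T)$, and $m_0\in C^1(\T)$ is a positive probability density.
\end{itemize}

By convexity, $|D_aL(x,a)|\le C(1+|a|^{r'-1})$, $|\Psi(z)|\le C(1+|z|^{s-1})$ and $\Phi(z)\ge-C(1+|z|)$.

\begin{remark}
Nothing is assumed about the rank of $\Sigma$, and the exponents are not tied to the dimension. Let $c\in C^2(\T)$ be positive. Then $f=c(x)m^{q-1}$ satisfies (H1). For constant $\Sigma$ one may take $H=c(x)|\xi|^r$ with $r\ge2$, or $H=c(x)(1+|\xi|^2)^{r/2}$ with any $r>1$. For variable $\Sigma$ one may take $H=c(x)|\xi|^2$, or the second family with $r\ge2$. We do not cover $H=|\xi|^r$ with $r<2$. The existence theory of \cite{GMP21} asks only for continuity of $H$ and $f$ in $x$. Our results are false in that generality; see Remark \ref{rem:counter}.
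\end{remark}

\section{The variational problem}\label{sec:var}

A \emph{flow} is a pair $(m,w)$ with the following properties: $m\in L^q(Q)$, the map $t\mapsto m(t)$ is a weakly continuous curve of probability measures, $w=mv$ for a Borel field $v$ with $\iint_Q|v|^{r'}m<\infty$,
\[
z_w(t):=\int_{\T}\phi(x)w(x,t)\dd x\quad\text{belongs to }L^s(0,T),
\]
and, in the sense of distributions,
\begin{equation}\label{eq:FP}
\partial_tm-\partial_{ij}(A_{ij}m)+\dv w=0 .
\end{equation}
Let $\cK$ be the convex set of flows with $m(0)=m_0$. It contains the stationary flow $(m_0,\dv(Am_0))$. For any flow we set
\begin{align*}
\cA(m,w)&=\iint_QL(x,v)m+\int_{\T}u_T\,m(T),\\
B(m,w)&=\cA(m,w)+\iint_QF(x,m)+\int_0^T\Phi(z_w).
\end{align*}
Both functionals are convex. Since $|z_w|^{r'}\le C\int_{\T}|v|^{r'}m$, the growth conditions give
\begin{equation}\label{eq:coercive}
\iint_Q\big(|v|^{r'}m+m^q\big)+\int_0^T|z_w|^s\le C\big(B(m,w)+C\big).
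\end{equation}

Our results concern the minimizers of $B$ over $\cK$. The next theorem explains their relation to \eqref{eq:MFGC}, and is used only in Corollary \ref{cor:weak}.

\begin{theorem}[{\cite[Lemmas 2.1 and 3.9, Theorems 4.2 and 4.3]{GMP21}}]\label{thm:GMP}
Assume in addition the hypotheses of \cite[Section 1.2]{GMP21}, which include strict monotonicity of $f$ and restrictions on $q,r,s$. Then \eqref{eq:MFGC} has a weak solution $(u,P,m,w)$. For any weak solution, $(m,w)$ minimizes $B$ over $\cK$, $P=\Psi(z_w)$, and $w=-mD_\xi H(x,Du+\phi^\intercal P)$ a.e. Moreover, every flow $(m',w')$ with a positive $C^1$ initial density satisfies
\begin{equation}\label{eq:subsol}
\int_{\T}u(0)\,m'(0)\le\cA(m',w')+\iint_Qf(x,m)m'+\int_0^TP\cdot z_{w'},
\end{equation}
with equality for $(m',w')=(m,w)$. Here $u(0)$ is a weak trace, which acts on $C^1$ functions.
\end{theorem}

To allow for randomized controls, we call \emph{relaxed flow} a measure $\pi=\pi_t(\mathrm{d}x,\mathrm{d}a)\dd t$ on $Q\times\R^d$, where the $\pi_t$ are probability measures, such that $\int|a|^{r'}\dd\pi<\infty$ and
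\begin{equation}\label{eq:relaxed}
\int_{\T}\zeta(0)m_0+\int\big(\partial_t\zeta+A_{ij}\partial_{ij}\zeta+a\cdot D\zeta\big)\dd\pi=0
\end{equation}
for all smooth $\zeta$ with $\zeta(T)=0$. We put
\[
\cA(\pi)=\int_{\T}u_Tm_0+\int\big(L(x,a)+A_{ij}\partial_{ij}u_T+a\cdot Du_T\big)\dd\pi,\qquad z_\pi(t)=\int\phi(x)a\dd\pi_t .
\]
An element $(m,w)$ of $\cK$ defines the relaxed flow $m\delta_v$, with the same value of $\cA$. Conversely, suppose that the marginal of $\pi$ on $Q$ is a function $m\in L^q$ and that $z_\pi\in L^s$. If $v(x,t)$ is the conditional mean of $a$, then $(m,w)=(m,mv)$ belongs to $\cK$. We call it the \emph{projection} of $\pi$. Since $L$ is strictly convex in $a$,
\begin{equation}\label{eq:jensen}
\cA(m,w)\le\cA(\pi),\quad\text{with equality if and only if }\pi=m\delta_v .
\end{equation}

\begin{lemma}\label{lem:compact}
Let $\pi_n$ be relaxed flows. Let $m_n\in L^q(Q)$ be nonnegative functions whose difference with the marginal of $\pi_n$ on $Q$ tends to zero weakly as measures. Assume that
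\[
b_n:=\cA(\pi_n)+\iint_QF(x,m_n)+\int_0^T\Phi(z_{\pi_n})
\]
is bounded. Then there is $(m,w)\in\cK$ such that, along a subsequence, $m_n\rightharpoonup m$ in $L^q$ and $B(m,w)\le\liminf b_n$. In particular, $B$ attains its minimum over $\cK$.

If moreover $\limsup b_n\le\min_{\cK}B$, then along this subsequence each term of $b_n$ converges to the corresponding term of $B(m,w)$, and
\begin{equation}\label{eq:strongpi}
\int g\dd\pi_n\to\iint_Qg(x,t,v)\,m\quad\text{for every continuous $g$ with }|g(x,t,a)|\le C_g(1+|a|^{r'}).
\end{equation}
\end{lemma}

\begin{proof}
As in \eqref{eq:coercive}, the quantities $\int|a|^{r'}\dd\pi_n$, $\|m_n\|_q$ and $\|z_{\pi_n}\|_s$ are bounded. Along a subsequence, $\pi_n\to\pi$ narrowly and $m_n\rightharpoonup m$. Since $r'>1$, continuous test functions with linear growth in $a$ pass to the limit. Hence $\pi$ is a relaxed flow with marginal $m$, and $z_{\pi_n}\rightharpoonup z_\pi$ in $L^s$. Let $(m,w)$ be its projection. Each of the three terms of $b_n$ is lower semicontinuous, so the first claim follows from \eqref{eq:jensen}.

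Under the additional assumption, all these inequalities are equalities. Thus $\pi=m\delta_v$ and $\int L\dd\pi_n\to\int L\dd\pi$. As $L$ is continuous and bounded below, it is uniformly integrable with respect to $(\pi_n)$. So is $|a|^{r'}$, and \eqref{eq:strongpi} follows.
\end{proof}

\section{Regularity of the optimal feedback}\label{sec:reg}

Let $\kappa(h)=c_d(1+|h|^2)^{-d-1}$, normalized to be a probability density on $\R^d$, and let $\kappa_\eta=\eta^{-d}\kappa(\cdot/\eta)$ for $\eta\in(0,1]$. This kernel is even, and
\begin{equation}\label{eq:kernel}
\int_{\R^d}|h|^2\kappa_\eta(h)\dd h\le C\eta^2,\qquad(\eta+|h|)\,|D\kappa_\eta(h)|\le C\kappa_\eta(h).
\end{equation}
We write $m_\eta$, $w_\eta$, $(gm)_\eta$, and so on, for convolutions with $\kappa_\eta$ in space. If $(m,w)$ is a flow, then $m_\eta$ is smooth in $x$ and lies between two positive constants that depend on $\eta$.

The goal of this section is the following estimate. It says that the velocity of a player can be recovered up to $O(\eta)$ from an observation of the position with an error of size $\eta$.

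\begin{proposition}\label{prop:reg}
Let $(m,w)=(m,mv)$ be any minimizer of $B$ over $\cK$. For every $\eta\in(0,1]$ there is a continuous field $V^\eta\colon Q\to\R^d$ such that
\begin{equation}\label{eq:key}
\iint_Q\int_{\R^d}\big|v(y,t)-V^\eta(y+h,t)\big|^\theta\,\kappa_\eta(h)\,m(y,t)\dd h\dd y\dd t\le C\eta^\theta .
\end{equation}
\end{proposition}

We introduce some notation for the proof. Given a flow $(m,w)$, consider the measure of mass $T$
\[
\mathrm{d}\nu=\kappa_\eta(h)\,m(y,t)\dd h\dd y\dd t,\qquad\text{and write }x=y+h\in\T .
\]
Under $\nu$ the pair $(x,t)$ has density $m_\eta$, and the conditional mean of $g(y,t)$ given $(x,t)$ is $(gm)_\eta/m_\eta$. Define the seminorm
\[
[g]_{m,\eta}=\Big\|g(y,t)-\frac{(gm)_\eta}{m_\eta}(x,t)\Big\|_{L^\theta(\nu)} .
\]
Conditional expectation is a contraction in $L^\theta$. Hence, for every field $V$,
\begin{equation}\label{eq:best}
[g]_{m,\eta}\le2\|g(y,t)-V(x,t)\|_{L^\theta(\nu)},\qquad\text{and in particular}\quad[g]_{m,\eta}\le2\|g\|_{L^\theta(m)} .
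\end{equation}
We also use the Fisher information and a weak distance,
\[
I(m)=\iint_Q\frac{|Dm|^2}{m}\in[0,\infty],\qquad\mathbf{d}(m,m')=\int_0^T\sup_{\|\zeta\|_{C^2}\le1}\int_{\T}\zeta\,\big(m(t)-m'(t)\big)\dd t .
\]
Both are convex and weakly lower semicontinuous in $m\in L^q(Q)$. By the Cauchy--Schwarz inequality and \eqref{eq:kernel},
\begin{equation}\label{eq:fisher}
I(m_\eta)\le\min\{I(m),\,C\eta^{-2}\}.
\end{equation}

\subsection{Smoothing of flows}

In this subsection $(m,w)\in\cK$ is fixed, and constants may also depend on an upper bound for $B(m,w)$. Convolving \eqref{eq:FP}, we see that $(m_\eta,w_\eta+c)$ solves \eqref{eq:FP} whenever
\begin{equation}\label{eq:corrector}
\dv c=\partial_{ij}\big(A_{ij}m_\eta-(A_{ij}m)_\eta\big).
\end{equation}
Jensen's inequality gives $F(x,m_\eta(x,t))\le\int\kappa_\eta(h)F(x,m(x-h,t))\dd h$. Since $\kappa$ is even, \eqref{eq:Fsc} and (H5) then yield
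\begin{equation}\label{eq:Fsmooth}
\iint_QF(x,m_\eta)+\int_{\T}u_T\,m_\eta(T)\le\iint_QF(x,m)+\int_{\T}u_T\,m(T)+C\eta^2 .
\end{equation}
We first show that the initial condition can be restored at a cost of the same order.

\begin{lemma}\label{lem:glue}
If $(m_\eta,\tilde w)$ is a flow, there is $(\hat m,\hat w)\in\cK$ such that
\[
B(\hat m,\hat w)\le B(m_\eta,\tilde w)+C\eta^2,\qquad I(\hat m)\le I(m_\eta)+C\eta^2,\qquad\mathbf{d}(\hat m,m)\le C\eta^2,
\]
where $C$ does not depend on $\tilde w$.
\end{lemma}

\begin{proof}
Since $\kappa$ is even, $(m_0)_\eta-m_0=\dv e$, where
\[
e(x)=\int_{\R^d}\int_0^1\kappa_\eta(h)\,h\,\big(m_0(x+\sigma h)-m_0(x)\big)\dd\sigma\dd h,\qquad|e|\le C\eta^2 .
\]
Let $\tau=T\eta^2$. On $[0,\tau]$ set $\hat m=m_0+(t/\tau)\dv e$ and $\hat w=\dv(A\hat m)-e/\tau$. For $t>\tau$ set $(\hat m,\hat w)(t)=(m_\eta,\tilde w)(t-\tau)$. This defines an element of $\cK$. On $[0,\tau]$ the functions $\hat m$, $1/\hat m$, $D\hat m$ and $\hat w$ are bounded by $C$, which gives the bound on $I(\hat m)$.

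For any flow $(m',w')=(m',m'v')$, testing \eqref{eq:FP} with $u_T$ gives $B(m',w')=\int_{\T}u_Tm'(0)+\int_0^T\ell(t)\dd t$, where
\[
\ell=\int_{\T}\Big(\big(L(x,v')+A_{ij}\partial_{ij}u_T+v'\cdot Du_T\big)m'+F(x,m')\Big)\dd x+\Phi(z_{w'})\ge-C .
\]
The lower bound holds because $L$ is superlinear. In passing from $(m_\eta,\tilde w)$ to $(\hat m,\hat w)$ we change the initial term by $O(\eta^2)$, insert an interval of length $\tau$ on which $\ell\le C$, and remove one on which $\ell\ge-C$. This proves the bound on $B$.

Finally, for $t>\tau$ and $\|\zeta\|_{C^2}\le1$, equation \eqref{eq:FP} gives
\[
\int_{\T}\zeta\,\big(\hat m(t)-m(t)\big)\le C\eta^2+C\int_{t-\tau}^t\big(1+\|w(t')\|_1\big)\dd t' .
\]
For $t\le\tau$ the left-hand side is at most $2$. We integrate in $t$ to conclude.
\end{proof}

The obvious solution of \eqref{eq:corrector} gives a first, qualitative approximation.

\begin{lemma}\label{lem:rough}
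Let $c^\eta=\dv\big(Am_\eta-(Am)_\eta\big)$. Then $(m_\eta,w_\eta+c^\eta)$ is a flow, and
\[
\limsup_{\eta\to0}B(m_\eta,w_\eta+c^\eta)\le B(m,w).
\]
\end{lemma}

\begin{proof}
We have
\[
c^\eta(x,t)=m_\eta\dv A+\int_{\R^d}\big(A(x)-A(x-h)\big)D\kappa_\eta(h)\,m(x-h,t)\dd h ,
\]
so $|c^\eta|\le Cm_\eta$ by \eqref{eq:kernel}. The linear maps $m\mapsto c^\eta$ are thus uniformly bounded on $L^1(Q)$. They tend to zero on smooth functions, so $c^\eta\to0$ in $L^1(Q)$. It follows that $c^\eta/m_\eta$ is bounded and that its norm in $L^{r'}(m_\eta)$ tends to zero. By the growth of $D_aL$, Jensen's inequality and \eqref{eq:Lsc},
\[
\iint_QL\Big(x,\frac{w_\eta+c^\eta}{m_\eta}\Big)m_\eta\le\iint_QL\Big(x,\frac{w_\eta}{m_\eta}\Big)m_\eta+o(1)\le\int L(x,v(y,t))\dd\nu+o(1)\le\iint_QL(y,v)m+o(1).
\]
If $\phi$ is constant, then $z_{w_\eta+c^\eta}=z_w$, because $c^\eta$ has zero mean. Otherwise $s\le r'$, and $|z_{w_\eta+c^\eta}-z_w|\le C\eta^2\|w(t)\|_1+C\|c^\eta(t)\|_1$ tends to zero in $L^s(0,T)$. Together with \eqref{eq:Fsmooth}, this proves the lemma.
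\end{proof}

To obtain an error of order $\eta^2$ we need another solution of \eqref{eq:corrector}, in which $m$ is differentiated only along the columns of $\Sigma$. When $I(m)<\infty$, set
\begin{equation}\label{eq:Gamma}
\Lambda=\begin{cases}1&\text{if $\Sigma$ is constant},\\ 1+|\Sigma^\intercal Dm|/m&\text{otherwise},\end{cases}\qquad\Gamma=\iint_Q\Lambda^2m\in[T,\infty).
\end{equation}
Quotients by $m$ are taken to be zero on $\{m=0\}$, where $Dm=0$ a.e.

\begin{lemma}\label{lem:fine}
Assume that $I(m)<\infty$ and $\eta^2\Gamma\le1$. Then there is a flow $(m_\eta,\tilde w)$ such that
\[
B(m_\eta,\tilde w)\le B(m,w)+C\eta^2\Gamma-C^{-1}[v]_{m,\eta}^2 ,
\]
where $C$ does not depend on $I(m)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the corrector.} Let $\Sigma_l$ be the columns of $\Sigma$, and write $\Delta_l=\Sigma_l(x)-\Sigma_l(y)$. Then $A_{ij}(x)-A_{ij}(y)$ is the symmetric part of $\Delta_l^i\,(2\Sigma_l^j(y)+\Delta_l^j)$. The operator $\partial_{ij}$ annihilates antisymmetric matrix fields, so \eqref{eq:corrector} is solved by
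\[
c^i(x,t)=\partial_{x_j}\int_{\R^d}\kappa_\eta(x-y)\,\Delta_l^i\,\big(2\Sigma_l^j(y)+\Delta_l^j\big)\,m(y,t)\dd y .
\]
This field has zero mean on $\T$. In the part containing $2\Sigma_l^j(y)$, we use the identity
\[
(\partial_{x_j}+\partial_{y_j})\big(\kappa_\eta(x-y)\Delta_l^i\big)=\kappa_\eta(x-y)\big(\partial_j\Sigma_l^i(x)-\partial_j\Sigma_l^i(y)\big)
\]
and integrate by parts in $y$. This is legitimate because $m(t)\in W^{1,1}(\T)$ for a.e.\ $t$. We obtain $c(x,t)=\int_{\R^d}\kappa_\eta(x-y)\,b(y,x-y,t)\,m(y,t)\dd y$, where, with $x=y+h$,
\[
b(y,h,t)=2\Delta_l\,\frac{\dv(\Sigma_lm)}{m}(y,t)+2\big(D\Sigma_l(y+h)-D\Sigma_l(y)\big)\Sigma_l(y)+\frac{\dv_h\big(\kappa_\eta(h)\,\Delta_l\otimes\Delta_l\big)}{\kappa_\eta(h)} .
\]
If $\Sigma$ is constant, then $b=0$. In all cases,
\begin{equation}\label{eq:b}
|b|\le C\min\{|h|,1\}\,\Lambda(y,t),\qquad\Big|\int_{\R^d}\kappa_\eta(h)\,b(y,h,t)\dd h\Big|\le C\eta^2\Lambda(y,t).
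\end{equation}
The first bound follows from \eqref{eq:kernel}. For the second, the last term of $b$ integrates to zero, and the other two are handled by $\Sigma\in C^3$ and the evenness of $\kappa$.

Set $\tilde w=w_\eta+c$ and $a=v(y,t)+b(y,h,t)$. Then $\tilde v=\tilde w/m_\eta$ is the conditional mean of $a$ given $(x,t)$ under $\nu$. We have $\|b\|_{L^2(\nu)}^2\le C\eta^2\Gamma\le C$, and either $b=0$ or $r'\le2$. Hence $a$ and $\tilde v(x,t)$ are bounded by $C$ in $L^{r'}(\nu)$.

\textbf{Step 2: the cost before averaging.} We claim that
\begin{equation}\label{eq:before}
\int L(x,a)\dd\nu\le\iint_QL(y,v)m+C\eta^2\Gamma .
\end{equation}
For constant $\Sigma$ this follows from \eqref{eq:Lsc}. Otherwise, Taylor's formula and \eqref{eq:LC2} give
\[
L(y+h,v+b)\le L(y,v)+D_xL(y,v)\cdot h+D_aL(y,v)\cdot b+C|h|^2\big(1+|v|^{r'}+|b|^{r'}\big)+C|b|^2 .
\]
We integrate against $\kappa_\eta(h)\dd h$. The term linear in $h$ disappears. By \eqref{eq:b} and $r'\le2$, the last three terms contribute at most
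\[
C\eta^2\big((1+|v|^{r'-1})\Lambda+|v|^{r'}+\Lambda^2\big)\le C\eta^2\big(|v|^{r'}+\Lambda^2\big).
\]
Integration against $m$ proves \eqref{eq:before}.

\textbf{Step 3: the gain from averaging.} Let $\omega=1+|a|+|\tilde v|$. We apply \eqref{eq:Lconv} at the point $\tilde v(x,t)$. The linear term has zero integral, so
\[
\int L(x,a)\dd\nu-\iint_QL(x,\tilde v)m_\eta\ge C^{-1}\int\omega^{\theta-2}|a-\tilde v|^2\dd\nu\ge C^{-1}\|a-\tilde v\|_{L^\theta(\nu)}^2 .
\]
The last step uses H\"older's inequality and $\int\omega^\theta\dd\nu\le C$. By \eqref{eq:best} and \eqref{eq:b}, we have $[v]_{m,\eta}\le2\|a-\tilde v\|_{L^\theta(\nu)}+C\eta\sqrt\Gamma$. Therefore
\begin{equation}\label{eq:after}
\iint_QL(x,\tilde v)m_\eta\le\iint_QL(y,v)m+C\eta^2\Gamma-C^{-1}[v]_{m,\eta}^2 .
\end{equation}

\textbf{Step 4: the price.} If $\phi$ is constant, then $z_{\tilde w}=z_w$. Otherwise $s\le r'$, and \eqref{eq:b} gives
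\[
|z_{\tilde w}-z_w|=\Big|\int_{\T}\int_{\R^d}\Big(\big(\phi(y+h)-\phi(y)\big)(v+b)+\phi(y)b\Big)\kappa_\eta\,m\dd h\dd y\Big|\le C\eta^2\int_{\T}(|v|+\Lambda)m\dd y .
\]
Either $\Lambda=1$ or $s\le2$, so $\|z_{\tilde w}-z_w\|_s\le C\eta^2\sqrt\Gamma\le C$. Thus $(m_\eta,\tilde w)$ is a flow, and the growth of $\Psi$ yields $\int_0^T\Phi(z_{\tilde w})\le\int_0^T\Phi(z_w)+C\eta^2\Gamma$. We add this inequality to \eqref{eq:Fsmooth} and \eqref{eq:after}.
\end{proof}

\subsection{The penalized problem}

We do not know beforehand that a minimizer has finite Fisher information. We therefore add a small multiple of $I$ to the functional. By \eqref{eq:fisher}, this does not disturb the comparison with a smoothed flow.

\begin{proof}[Proof of Proposition \ref{prop:reg}]
Denote the given minimizer by $(m^*,w^*)=(m^*,m^*v^*)$. For $\delta\in(0,1]$, let
\[
B_\delta(m,w)=B(m,w)+\delta I(m)+\mathbf{d}(m,m^*).
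\]
By Lemma \ref{lem:compact} and lower semicontinuity, $B_\delta$ has a minimizer $(m^\delta,w^\delta)$ in $\cK$. Comparison with the stationary flow gives $B_\delta(m^\delta,w^\delta)\le C$. So $I(m^\delta)<\infty$, and the constants of the previous subsection do not depend on $\delta$. We omit the index $\delta$ in the first two steps.

\textbf{Step 1: the seminorm is controlled by $\Gamma$.} Suppose that $\eta^2\Gamma\le1$. We apply Lemma \ref{lem:fine}, then Lemma \ref{lem:glue} and \eqref{eq:fisher}, to get
\[
B_\delta(m,w)\le B_\delta(\hat m,\hat w)\le B_\delta(m,w)+C\eta^2\Gamma-C^{-1}[v]_{m,\eta}^2 .
\]
If $\eta^2\Gamma>1$, we simply have $[v]_{m,\eta}\le C$ by \eqref{eq:best}. Hence
\begin{equation}\label{eq:vGamma}
[v]_{m,\eta}\le C\eta\sqrt\Gamma\qquad\text{for all }\eta\in(0,1].
\end{equation}

\textbf{Step 2: $\Gamma$ is bounded.} There is nothing to prove if $\Sigma$ is constant. Otherwise, let $S=\dv(Am)=ADm+m\dv A\in L^1(Q)$ and $\bar v=w_\eta/m_\eta$. Then $\partial_tm_\eta=\dv(S_\eta-m_\eta\bar v)$. Multiplying by $\log m_\eta$, we find
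\[
\iint_Q\frac{S_\eta\cdot Dm_\eta}{m_\eta}=-\Big[\int_{\T}m_\eta\log m_\eta\Big]_0^T-\iint_Qm_\eta\dv\bar v .
\]
The first term on the right is at most $C$, since the entropy is nonnegative and $m_0$ is bounded. For the second, observe that
\[
(m_\eta\dv\bar v)(x,t)=\int_{\R^d}D\kappa_\eta(h)\cdot\big(v(x-h,t)-\bar v(x,t)\big)\,m(x-h,t)\dd h .
\]
By \eqref{eq:kernel} and \eqref{eq:vGamma}, its $L^1$ norm is at most $C\eta^{-1}[v]_{m,\eta}\le C\sqrt\Gamma$.

Now let $\eta\to0$ along a sequence for which the convolutions converge a.e. The integrand on the left is dominated by $C(m+|Dm|^2/m)_\eta$. This bound converges in $L^1(Q)$, and tends to zero a.e.\ on $\{m=0\}$. We may thus pass to the limit:
\[
\iint_Q\frac{|\Sigma^\intercal Dm|^2}{m}-\iint_Qm\,\partial_{ij}A_{ij}=\iint_Q\frac{S\cdot Dm}{m}\le C+C\sqrt\Gamma .
\]
It follows that $\Gamma\le C+C\sqrt\Gamma$. As $\Gamma$ is finite, $\Gamma\le C$. We have proved that
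\begin{equation}\label{eq:vdelta}
[v^\delta]_{m^\delta,\eta}\le C\eta\qquad\text{for all }\eta,\delta\in(0,1].
\end{equation}

\textbf{Step 3: the limit $\delta\to0$.} Lemmas \ref{lem:rough} and \ref{lem:glue}, applied to $(m^*,w^*)$, give elements of $\cK$ with finite Fisher information for which $B+\mathbf{d}(\cdot,m^*)$ is arbitrarily close to $\min B$. Hence
\[
B(m^\delta,w^\delta)\to\min B,\qquad\mathbf{d}(m^\delta,m^*)\to0 .
\]
We apply Lemma \ref{lem:compact} along a sequence $\delta\to0$. The limit is a minimizer of $B$ with density $m^*$. For a fixed density $B$ is strictly convex in $w$, so the limit is $(m^*,w^*)$.

Fix $\eta$, and choose a continuous field $g$ with $\|v^*-g\|_{L^\theta(m^*)}\le\eta$. By \eqref{eq:strongpi}, $\limsup\|v^\delta-g\|_{L^\theta(m^\delta)}\le\eta$. Then \eqref{eq:best} and \eqref{eq:vdelta} give $\limsup\,[g]_{m^\delta,\eta}\le C\eta$. Along a subsequence, $m^\delta(t)\to m^*(t)$ weakly for a.e.\ $t$. For these $t$, the bounded fields $(gm^\delta)_\eta/m^\delta_\eta$ converge uniformly in $x$ to
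\[
V^\eta:=(gm^*)_\eta/m^*_\eta .
\]
By bounded convergence, $[g]_{m^*,\eta}\le C\eta$. The field $V^\eta$ is continuous on $Q$, because $m^*$ is weakly continuous in time. Estimate \eqref{eq:key} follows from the triangle inequality.
\end{proof}

\section{Existence and uniqueness of a strong equilibrium}\label{sec:strong}

A \emph{stochastic basis} is a filtered probability space satisfying the usual conditions, with a $d'$-dimensional Brownian motion $W$ and an $\mathcal{F}_0$-measurable variable $X_0$ of law $m_0$. The filtration may be larger than the one generated by $X_0$ and $W$, so that players can randomize. A \emph{control} is a progressively measurable process $\alpha$ with $\E\int_0^T|\alpha_t|^{r'}\dd t<\infty$. Its state $X$ is the solution of \eqref{eq:state}. By It\^o's formula, $\pi=\Law(X_t,\alpha_t)\dd t$ is a relaxed flow, and
\[
\cA(\pi)=\E\Big[\int_0^TL(X_t,\alpha_t)\dd t+u_T(X_T)\Big].
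\]
We call $\alpha$ \emph{admissible} if $\Law(X_t)\dd t$ has a density $m^\alpha\in L^q(Q)$ and $z^\alpha:=z_\pi\in L^s(0,T)$. In that case the expectation of \eqref{eq:cost} is finite for all $\gamma\in L^p$ and $P\in L^{s'}$, and it does not depend on their representatives.

\begin{definition}\label{def:eq}
An equilibrium is an admissible control $\alpha$, on some stochastic basis, which minimizes
\[
\beta\mapsto\E\,\cC\big(\beta;f(\cdot,m^\alpha),\Psi(z^\alpha)\big)
\]
among the admissible controls on that basis.
\end{definition}

\begin{theorem}\label{thm:flow}
The functional $B$ has exactly one minimizer $(m,w)=(m,mv)$ in $\cK$, and the following holds on every stochastic basis.
\begin{itemize}
\item[(i)] Equation \eqref{eq:SDE} has a solution with $\Law(X_t)=m(t)$ for all $t$. It is of the form $X=\mathcal{X}(X_0,W)$, for a nonanticipative measurable map $\mathcal{X}$ that does not depend on the basis. If $A=0$, then $X$ is a function of $X_0$ alone.
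\item[(ii)] Let $X'$ solve \eqref{eq:SDE} with $X'_0=X_0$ and $\Law(X'_t)\le Mm(t)$ for some constant $M$ and a.e.\ $t$. Then $X'=X$ almost surely.
\item[(iii)] Let $X_0'$ be another $\mathcal{F}_0$-measurable variable of law $m_0$, and let $X'=\mathcal{X}(X_0',W)$. For all $\lambda\in(0,1/2]$,
\[
\E\sup_{t\le T}\log\Big(1+\frac{|X_t-X'_t|^2}{\lambda^2}\Big)\le\E\log\Big(1+\frac{|X_0-X'_0|^2}{\lambda^2}\Big)+C|\log\lambda|^{1/\theta}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:equilibrium}
On every stochastic basis, the control $\bar\alpha_t=v(X_t,t)$, with $X=\mathcal{X}(X_0,W)$, is an equilibrium. Conversely, every equilibrium coincides with $\bar\alpha$ for a.e.\ $(\omega,t)$.
\end{theorem}

The proofs rely on a comparison between two controlled trajectories. Fix a minimizer $(m,w)$ and the fields $V^\eta$ of Proposition \ref{prop:reg}. For $j\ge0$ and $\eta=2^{-j}$, let
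\[
G_j(y,t,a)=\eta^{-\theta}\int_{\R^d}|a-V^\eta(y+h,t)|^\theta\kappa_\eta(h)\dd h .
\]
Each $G_j$ is continuous and grows at most like $|a|^{r'}$. Proposition \ref{prop:reg} says that
\begin{equation}\label{eq:Gj}
\iint_QG_j(y,t,v)\,m\le C\qquad\text{for all }j\ge0 .
\end{equation}

\begin{lemma}\label{lem:stab}
Let $X$ and $X'$ solve \eqref{eq:state} with the same Brownian motion, with controls $\alpha$ and $\alpha'$, and with any initial positions. Let $\lambda\in(0,1/2]$ and $K=\lceil\log_2(1/\lambda)\rceil$. Then
\begin{multline*}
\E\sup_{t\le T}\log\Big(1+\frac{|X_t-X'_t|^2}{\lambda^2}\Big)\le\E\log\Big(1+\frac{|X_0-X'_0|^2}{\lambda^2}\Big)+C\\
+C\Big(\sum_{j=0}^K\E\int_0^T\big(G_j(X_t,t,\alpha_t)+G_j(X'_t,t,\alpha'_t)\big)\dd t\Big)^{1/\theta}.
\end{multline*}
\end{lemma}

\begin{proof}
We first show that, for all $y,y'\in\T$, all $a,a'\in\R^d$ and all $t$,
\begin{equation}\label{eq:pointwise}
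|a-a'|\le C\big(|y-y'|+\lambda\big)\Big(\sum_{j=0}^K\big(G_j(y,t,a)+G_j(y',t,a')\big)\Big)^{1/\theta}.
\end{equation}
Let $j\le K$ be the largest index with $|y-y'|\le\sqrt d\,2^{-j}$. Then $\eta=2^{-j}$ satisfies $\eta\le2|y-y'|+\lambda$. Lift $y$ and $y'$ to points of $\R^d$ at the same distance. If $|x-y|\le\eta$, both $\kappa_\eta(x-y)$ and $\kappa_\eta(x-y')$ are at least $C^{-1}\eta^{-d}$. Averaging the inequality
\[
|a-a'|^\theta\le2|a-V^\eta(x,t)|^\theta+2|a'-V^\eta(x,t)|^\theta
\]
over these $x$, we get $|a-a'|^\theta\le C\eta^\theta\big(G_j(y,t,a)+G_j(y',t,a')\big)$. This proves \eqref{eq:pointwise}.

Now lift $X-X'$ to a continuous process $Z$ in $\R^d$ with $|Z_0|=|X_0-X'_0|$. Then $|X_t-X_t'|\le|Z_t|$. The function $\psi(Z)=\log(1+|Z|^2/\lambda^2)$ satisfies
\[
|D\psi|\le\frac{C}{|Z|+\lambda},\qquad|D^2\psi|\le\frac{C}{(|Z|+\lambda)^2}.
\]
We apply It\^o's formula to $\psi(Z_t)$. Since $\Sigma$ is Lipschitz, the second order term and the quadratic variation of the martingale part are bounded by $C$. The drift term $D\psi(Z_t)\cdot(\alpha_t-\alpha'_t)$ is estimated by \eqref{eq:pointwise}. Doob's and H\"older's inequalities complete the proof.
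\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
\textbf{Step 1: pathwise uniqueness.} Let $(m,mv)$ be any minimizer. Let $X$ and $X'$ solve \eqref{eq:SDE} with the same $W$, and with marginals bounded by $Mm$. By \eqref{eq:Gj}, the last term in Lemma \ref{lem:stab} is at most $C(M|\log\lambda|)^{1/\theta}$. This gives the estimate in (iii). If $X_0=X_0'$, then for every $\sigma>0$,
\[
\mathbb{P}\Big(\sup_{t\le T}|X_t-X'_t|>\sigma\Big)\le\frac{C+C(M|\log\lambda|)^{1/\theta}}{\log(1+\sigma^2/\lambda^2)} .
\]
Since $\theta>1$, the right-hand side tends to zero with $\lambda$. Thus $X=X'$.

\textbf{Step 2: strong existence.} We use the superposition principle of A.~Figalli and D.~Trevisan \cite{Fig08}, \cite[Theorem 2.5]{Tre16}. It states that a weakly continuous curve of probability measures which solves a Fokker--Planck equation, with coefficients integrable against that curve, is the curve of marginals of a solution of the associated martingale problem. It applies on $\T$ after embedding the torus in $\R^{2d}$. Hence \eqref{eq:SDE} has a solution with marginals $m$ on some stochastic basis.

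By the construction of Yamada and Watanabe \cite[Section 5.3.D]{KS91}, any two weak solutions with initial law $m_0$ can be realized on one basis, with the same $(X_0,W)$, and conditionally independent given $(X_0,W)$. We apply this to two copies of our solution. Both have marginals $m$, so they coincide by Step 1. The conditional law of $X$ given $(X_0,W)$ is therefore a Dirac mass. As in \cite[Corollary 5.3.23]{KS91}, it follows that $X=\mathcal{X}(X_0,W)$ with $\mathcal{X}$ nonanticipative, and that this formula defines a solution on every basis. If $A=0$, the argument applies with no Brownian motion at all. This proves (i)--(iii) for every minimizer.

\textbf{Step 3: uniqueness of the minimizer.} Let $(m_1,m_1v_1)$ and $(m_2,m_2v_2)$ be minimizers. Their midpoint $(m,mv)$ is a minimizer, and it is the projection of $\pi=\frac12(m_1\delta_{v_1}+m_2\delta_{v_2})$. Since $F$ and $\Phi$ are convex, equality must hold in \eqref{eq:jensen}. Hence $v_i=v$ a.e.\ on $\{m_i>0\}$. The solutions given by Step 2 for the two minimizers therefore both solve \eqref{eq:SDE} with drift $v$, and their marginals are bounded by $2m$. They coincide by Step 1. So $m_1=m_2$, and then $m_1v_1=m_2v_2$.
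\end{proof}

From now on $(m,w)=(m,mv)$ is the minimizer, $\gamma=f(\cdot,m)$ and $P=\Psi(z_w)$.

\begin{proof}[Proof of Theorem \ref{thm:equilibrium}]
The control $\bar\alpha$ is admissible, with relaxed flow $m\delta_v$. Let $\beta$ be any admissible control, let $\pi'$ be its relaxed flow, and let $(m',w')$ be the projection of $\pi'$. We compare $B(m,w)$ with the value of $B$ at $(1-\sigma)(m,w)+\sigma(m',w')$, use the convexity of $\cA$, divide by $\sigma$, and let $\sigma\to0$. This gives
\[
\cA(m',w')-\cA(m,w)+\iint_Q\gamma\,(m'-m)+\int_0^TP\cdot(z_{w'}-z_w)\ge0 .
\]
By \eqref{eq:jensen}, $\E\,\cC(\beta;\gamma,P)\ge\E\,\cC(\bar\alpha;\gamma,P)$. Thus $\bar\alpha$ is an equilibrium.

Suppose now that $\beta$ is an equilibrium. Since $\bar\alpha$ is available on the same basis,
\[
\cA(\pi')+\iint_Qf(x,m')(m'-m)+\int_0^T\Psi(z_{w'})\cdot(z_{w'}-z_w)\le\cA(m,w).
\]
By convexity of $F$ and $\Phi$, we obtain $\cA(\pi')+\iint_QF(x,m')+\int_0^T\Phi(z_{w'})\le B(m,w)$. In view of \eqref{eq:jensen}, this forces $(m',w')=(m,w)$ and $\pi'=m\delta_v$. So the state of $\beta$ solves \eqref{eq:SDE} and has marginals $m$. It equals $X$ by Theorem \ref{thm:flow}(ii), and $\beta=\bar\alpha$.
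\end{proof}

We can now justify the interpretation of \eqref{eq:MFGC} given in the introduction.

\begin{corollary}\label{cor:weak}
In the setting of Theorem \ref{thm:GMP}, let $(u,P,m,w)$ be a weak solution. Then Theorems \ref{thm:flow} and \ref{thm:equilibrium} hold for the feedback $v=-D_\xi H(x,Du+\phi^\intercal P)$. If $s\le r'$, the trace $u(0)$ is an integrable function, and
\[
u(X_0,0)=\E\big[\cC(\bar\alpha;\gamma,P)\,\big|\,X_0\big].
\]
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:GMP}. Let $\vartheta\in C^1(\T)$ with $0<\vartheta<1$. Weighting the law of $X$ by $\vartheta(X_0)$ gives, up to a normalizing factor, a flow that starts from $\vartheta m_0$. By \eqref{eq:subsol},
\[
\int_{\T}u(0)\,\vartheta m_0\le\E\big[\vartheta(X_0)\,\cC(\bar\alpha;\gamma,P)\big].
\]
The same holds for $1-\vartheta$, and the sum of the two inequalities is an equality. Hence each of them is an equality. By linearity this extends to all $\vartheta\in C^1(\T)$.
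\end{proof}

\begin{remark}
Theorem \ref{thm:flow} remains true if the constraint $m\le\bar m$, with a constant $\bar m\ge\max m_0$, is added to the definition of $\cK$, as in the model of \cite{CMS16}. Indeed, convolution, the construction of Lemma \ref{lem:glue}, midpoints and weak limits all preserve this constraint.
\end{remark}

\begin{remark}\label{rem:counter}
Continuity of $L$ in $x$ is not enough. By \cite{ABC13,ABC14}, there is a H\"older continuous, compactly supported, divergence-free field $b$ in the plane for which $\partial_t\varrho+\dv(\varrho b)=0$ has a nonzero solution with $\varrho(0)=0$ and $|\varrho|\le1$. After rescaling, we regard them as defined on $\mathbb{T}^2\times[0,T]$. Take $L=\frac12|a-b(x)|^2$, $f(x,m)=m$, $m_0=1$, and $A=0$, $\Psi=0$, $u_T=0$. The superposition principle, applied to $1+\varrho$ and $1-\varrho$, gives two different laws on the integral curves of $b$ with the same initial distribution. Their average has marginals equal to $1$, so it is an equilibrium. In this equilibrium the path is not a function of the initial position, since otherwise the two laws would be equal.
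\end{remark}

\section{Convergence of the \texorpdfstring{$N$}{N}-player game}\label{sec:N}

Let $\rho$ be a bounded, even probability density on $\R^d$ with compact support, and let $\rho_N$ be the periodization of $\varepsilon_N^{-d}\rho(\cdot/\varepsilon_N)$. We work in a regime of moderate interaction, in the terminology of \cite{Oel85}. Throughout this section we assume that
\begin{equation}\label{eq:regime}
s\le r',\qquad\varepsilon_N\to0,\qquad n_N:=N\varepsilon_N^d\to\infty .
\end{equation}
The last condition means that the number of neighbors of a typical player tends to infinity, however slowly. Note that $0\le\rho_N/N\le C/n_N$.

Fix a filtered probability space with independent Brownian motions $W^i$ and independent $\mathcal{F}_0$-measurable variables $X^i_0$ of law $m_0$, for $i\ge1$. Player $i$ chooses a control $\alpha^i$, which may use all the information in the filtration, and $X^i$ solves \eqref{eq:state} with data $(X^i_0,W^i)$. Given a profile $\boldsymbol\alpha=(\alpha^1,\dots,\alpha^N)$, set
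\[
m^N(x,t)=\frac1N\sum_{i=1}^N\rho_N(x-X^i_t),\qquad z^N(t)=\frac1N\sum_{i=1}^N\phi(X^i_t)\alpha^i_t .
\]
The realized cost and the expected cost of player $i$ are
\[
\cC^i=\cC\big(\alpha^i;\ \rho_N*f(\cdot,m^N),\ \Psi(z^N)\big),\qquad J^i(\boldsymbol\alpha)=\E\,\cC^i .
\]
The double convolution is the regularization of a local coupling used in \cite{Car17}. No condition is imposed on the laws of the states.

\begin{definition}
A profile $\boldsymbol\alpha$ is an open-loop $\delta$-equilibrium if
\[
\frac1N\sum_{i=1}^N\Big(J^i(\boldsymbol\alpha)-\inf_\beta J^i(\beta,\boldsymbol\alpha^{-i})\Big)\le\delta,
\]
where $(\beta,\boldsymbol\alpha^{-i})$ is the profile in which $\alpha^i$ is replaced by the control $\beta$.
\end{definition}

Every open-loop Nash equilibrium, symmetric or not, is a $0$-equilibrium. Let
\[
\bar X^i=\mathcal{X}(X^i_0,W^i),\qquad\bar\alpha^i_t=v(\bar X^i_t,t),\qquad\bar{\cC}^i=\cC(\bar\alpha^i;\gamma,P).
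\]
These are independent copies of the mean field equilibrium and of its realized cost.

\begin{theorem}\label{thm:N}
There exist open-loop $\delta_N$-equilibria with $\delta_N\to0$. For every such sequence,
\begin{equation}\label{eq:conv1}
\frac1N\sum_{i=1}^N\E\Big[\sup_{t\le T}|X^i_t-\bar X^i_t|+\int_0^T|\alpha^i_t-\bar\alpha^i_t|^{r'}\dd t+|\cC^i-\bar{\cC}^i|\Big]\to0,
\end{equation}
and
\begin{equation}\label{eq:conv2}
\E\int_0^T|\Psi(z^N)-P|^{s'}+\E\iint_Q|f(x,m^N)-f(x,m)|^p\to0 .
\end{equation}
If $f$ is strictly increasing in $m$, then also $\E\iint_Q|m^N-m|^q\to0$.
\end{theorem}

In the setting of Corollary \ref{cor:weak}, it follows that $\frac1N\sum_i\E\big|\E[\cC^i\mid\mathcal{F}_0]-u(X_0^i,0)\big|\to0$. So $u$ is the limit of the players' values.

Below, norms, convergence in measure and uniform integrability refer to $\Omega\times Q$ for functions of $(x,t)$. For processes they refer to $\{1,\dots,N\}\times\Omega\times(0,T)$, with the uniform probability on the first factor. Let $\pi_N$ be the average over $i$ of the relaxed flows $\Law(X^i_t,\alpha^i_t)\dd t$, and let
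\[
\cB_N(\boldsymbol\alpha)=\cA(\pi_N)+\E\iint_QF(x,m^N)+\E\int_0^T\Phi(z^N).
\]
We write $\bar m^N$ and $\bar z^N$ for the quantities associated with $\bar{\boldsymbol\alpha}=(\bar\alpha^1,\dots,\bar\alpha^N)$.

\begin{lemma}\label{lem:LLN}
We have $\bar m^N\to m$ in $L^q$ and $\bar z^N\to z_w$ in $L^s$. Consequently $\cB_N(\bar{\boldsymbol\alpha})\to\min B$.
\end{lemma}

\begin{proof}
For fixed $(x,t)$, the variable $\bar m^N$ is an average of independent variables with mean $\rho_N*m$. The inequalities of von Bahr--Esseen (for $q\le2$) and Rosenthal (for $q>2$) give
\[
\E|\bar m^N-\rho_N*m|^q\le Cn_N^{1-q}\,\rho_N*m+C\big(n_N^{-1}\rho_N*m\big)^{q/2}.
\]
The integral of the right-hand side over $Q$ tends to zero, and $\rho_N*m\to m$ in $L^q$. For $\bar z^N$ we use the law of large numbers in $L^s(\Omega)$ for a.e.\ $t$, and then dominated convergence, with the integrable bound $\E|\bar z^N(t)|^s\le C\int_{\T}|v|^sm\dd x$.
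\end{proof}

\begin{proposition}\label{prop:asympt}
Consider any sequence of profiles with $\limsup\cB_N(\boldsymbol\alpha)\le\min B$. Then the convergence statements of Theorem \ref{thm:N} hold. Moreover, $(m^N)^q$ and $|\alpha^i|^{r'}$ are uniformly integrable.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:compact} to $\pi_N$ and $\E m^N$. The latter is the convolution of the marginal of $\pi_N$ with $\rho_N$, and $b_N\le\cB_N(\boldsymbol\alpha)$ by Jensen's inequality. Since the minimizer is unique, no subsequence is needed. We obtain \eqref{eq:strongpi} for $\pi_N$, and $\E m^N\rightharpoonup m$. Since $\cB_N(\boldsymbol\alpha)-b_N\to0$, we also have $\E\iint_QF(x,m^N)\to\iint_QF(x,m)$.

\emph{Trajectories.} We apply Lemma \ref{lem:stab} to $X^i$ and $\bar X^i$, and average over $i$, using the concavity of the power $1/\theta$. For fixed $\lambda$ only finitely many $G_j$ occur. So \eqref{eq:strongpi} and \eqref{eq:Gj} give, for every $\sigma>0$,
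\[
\limsup_{N\to\infty}\frac1N\sum_{i=1}^N\mathbb{P}\Big(\sup_{t\le T}|X^i_t-\bar X^i_t|>\sigma\Big)\le\frac{C|\log\lambda|^{1/\theta}}{\log(1+\sigma^2/\lambda^2)} .
\]
We let $\lambda\to0$. As the torus is bounded, the first term in \eqref{eq:conv1} tends to zero.

\emph{Controls and price.} For a continuous field $g$, write
\[
\alpha^i_t-\bar\alpha^i_t=\big(\alpha^i_t-g(X^i_t,t)\big)+\big(g(X^i_t,t)-g(\bar X^i_t,t)\big)+(g-v)(\bar X^i_t,t).
\]
By \eqref{eq:strongpi} and the previous step, $\limsup\|\boldsymbol\alpha-\bar{\boldsymbol\alpha}\|_{r'}\le2\|v-g\|_{L^{r'}(m)}$, which is arbitrarily small. So the controls converge and $|\alpha^i|^{r'}$ is uniformly integrable. It follows that $z^N-\bar z^N\to0$ in $L^s$. By Lemma \ref{lem:LLN}, $z^N\to z_w$ in $L^s$, and thus $\Psi(z^N)\to P$ in $L^{s'}$.

\emph{Density.} The function $D_N=F(x,m^N)-F(x,m)-f(x,m)(m^N-m)$ is nonnegative, and $\E\iint_QD_N\to0$. By Young's inequality, $(m^N)^q\le C(D_N+1+m^q)$, so $(m^N)^q$ is uniformly integrable. As a function of $(x,m,m^N)$, the expression $D_N$ is continuous and vanishes only where $f(x,m^N)=f(x,m)$. Hence $f(x,m^N)\to f(x,m)$ in measure, and then in $L^p$. If $f$ is strictly increasing, the same argument gives $m^N\to m$ in $L^q$.

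\emph{Costs.} The terms of $\cC^i$ containing $L$, $u_T$ and the price converge by the above. For the congestion term, let $g$ be a continuous function on $Q$. By H\"older's inequality,
\[
\frac1N\sum_{i=1}^N\E\int_0^T\big|\rho_N*(f(\cdot,m^N)-g)\big|(X^i_t,t)\dd t\le\|f(\cdot,m^N)-g\|_p\,\|m^N\|_q ,
\]
and $\E\int_0^T|\gamma-g|(\bar X^i_t,t)\dd t\le\|\gamma-g\|_p\|m\|_q$. Also $(\rho_N*g)(X^i_t,t)-g(\bar X^i_t,t)\to0$ in $L^1$. We conclude by letting $g\to\gamma$ in $L^p$.
\end{proof}

It remains to relate equilibria to $\cB_N$. We will use the following elementary fact. If $y_N$ is bounded in $L^s$, $e_N\to0$ in $L^s$, and $|y'_N|^s$ is uniformly integrable, then
\begin{equation}\label{eq:vitali}
\big\|\,|\Psi(y_N+e_N)-\Psi(y_N)|\,|y'_N|\,\big\|_1\to0 .
\end{equation}
Indeed, the first factor is bounded in $L^{s'}$ and tends to zero in measure. The same holds for $f$, with $q$ in place of $s$.

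\begin{proof}[Proof of Theorem \ref{thm:N}]
\textbf{Part 1: convergence.} Let $\boldsymbol\alpha$ be a $\delta_N$-equilibrium. If player $i$ switches to $\bar\alpha^i$, then $m^N$ increases by at most $C/n_N$, and $z^N$ changes by
\[
e^i=\frac1N\big(\phi(\bar X^i)\bar\alpha^i-\phi(X^i)\alpha^i\big).
\]
We average these deviations over $i$. Since $\rho$ is even and $f$ is nondecreasing, we get
\begin{multline}\label{eq:nash}
\cA(\pi_N)+\E\iint_Qf(x,m^N)m^N+\E\int_0^T\Psi(z^N)\cdot z^N\\
\le\cA(m,w)+\E\iint_Qf\Big(x,m^N+\frac{C}{n_N}\Big)\bar m^N+\frac1N\sum_{i=1}^N\E\int_0^T\Psi(z^N+e^i)\cdot\phi(\bar X^i)\bar\alpha^i+\delta_N .
\end{multline}
Since $\Psi(z)\cdot z\ge\Psi(0)\cdot z$, the left-hand side is at least $C^{-1}(\|\boldsymbol\alpha\|_{r'}^{r'}+\|m^N\|_q^q)-C$. By H\"older's inequality and Lemma \ref{lem:LLN}, the right-hand side is at most $C(1+\|m^N\|_q^{q-1}+\|\boldsymbol\alpha\|_{r'}^{s-1})$ for large $N$. As $s\le r'$, the norms $\|\boldsymbol\alpha\|_{r'}$, $\|m^N\|_q$ and $\|z^N\|_s$ are bounded, and $\|e\|_s\le C/N$.

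By \eqref{eq:vitali}, we may now delete $C/n_N$ and $e^i$ from \eqref{eq:nash}, up to an error that tends to zero:
\[
\cA(\pi_N)+\E\iint_Qf(x,m^N)(m^N-\bar m^N)+\E\int_0^T\Psi(z^N)\cdot(z^N-\bar z^N)\le\cA(m,w)+o(1).
\]
By convexity of $F$ and $\Phi$, this implies $\cB_N(\boldsymbol\alpha)\le\cB_N(\bar{\boldsymbol\alpha})+o(1)$. We conclude with Lemma \ref{lem:LLN} and Proposition \ref{prop:asympt}.

\textbf{Part 2: existence.} The functional $\cB_N$ is bounded below. Choose $\boldsymbol\alpha$ with $\cB_N(\boldsymbol\alpha)\le\inf\cB_N+N^{-2}$. By Lemma \ref{lem:LLN}, Proposition \ref{prop:asympt} applies to this sequence. Let $m^{-i}$ and $z^{-i}$ be obtained from $m^N$ and $z^N$ by deleting the $i$-th term. They are unaffected by a deviation of player $i$. For every profile, convexity gives
\[
f(x,m^{-i})\,\rho_N(x-X^i_t)\le N\big(F(x,m^N)-F(x,m^{-i})\big)\le f(x,m^N)\,\rho_N(x-X^i_t),
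\]
and likewise for $\Phi$. We use the lower bounds for $\boldsymbol\alpha$ and the upper bounds for $(\beta,\boldsymbol\alpha^{-i})$. Then, for every control $\beta$,
\[
-\frac1N\le N\big(\cB_N(\beta,\boldsymbol\alpha^{-i})-\cB_N(\boldsymbol\alpha)\big)\le J^i(\beta,\boldsymbol\alpha^{-i})-J^i(\boldsymbol\alpha)+R_i,
\]
where
\[
R_i=\E\iint_Q\big(f(x,m^N)-f(x,m^{-i})\big)\rho_N(x-X^i_t)+\E\int_0^T\big(\Psi(z^N)-\Psi(z^{-i})\big)\cdot\phi(X^i)\alpha^i
\]
does not depend on $\beta$. The average over $i$ of the first term is at most
\[
\E\iint_Q\Big(f(x,m^N)-f\big(x,(m^N-C/n_N)_+\big)\Big)m^N .
\]
This quantity and the average of the second term tend to zero, by \eqref{eq:vitali} and the uniform integrability in Proposition \ref{prop:asympt}. Hence $\boldsymbol\alpha$ is a $\delta_N$-equilibrium with $\delta_N=\frac1N+\frac1N\sum_iR_i\to0$.
\end{proof}

\end{document}
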